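\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{{\cal F}}
\newcommand{\RR}{{\cal R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Var}{\mathop{\rm Var}}
\def\eps{\varepsilon}
\def\cq{\hfill$\square$\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof. }}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}

\begin{document}
\title{Random planar matchings at and near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each pair of sites of a chain is allowed to bind with probability $p$,
and one looks for a non-crossing matching that uses every site. We study the
critical regime of this model of RNA folding. At the critical density $p_c$,
the infinite chain can be perfectly matched, and the length of its shortest
perfectly matchable initial segment has infinite mean and a polynomially
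bounded tail. The transition window for $n$ sites is polynomially small,
and the density of unmatched sites lies between two powers of $p_c-p$. We also
show that the glass transition at zero temperature, as detected by the pinching
energy, takes place at $p_c$, as conjectured by Lokhov, Valba, Tamm and
Nechaev.
\end{abstract}

\noindent{\bf A.M.S. Classification. }60K35, 60C05, 82B44.

\section{Introduction}

The secondary structures of an RNA molecule are commonly represented by
non-crossing matchings, and the effect of a random sequence on these
structures has received much attention in statistical physics \cite{BH}.
Valba, Tamm and Nechaev \cite{VTN} observed that a long random word can be
matched almost entirely when the alphabet is small, whereas a positive fraction
of its letters is left out when the alphabet is large; see also Vladimirov
\cite{Vl}. In order to vary the size of the alphabet continuously, one may allow
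each pair of sites independently with probability $p$. This {\em Bernoulli
model} was studied by Lokhov, Valba, Tamm and Nechaev \cite{LVTN,LVNT}, through
simulations and mean-field approximations. They found a transition at
$p_c\approx0.379$, whose width decreases as a power of the length of the
chain, and they conjectured that $p_c$ is also the point where the
glassy phase disappears at zero temperature.

The aim of this paper is to describe the model at $p_c$ and to prove power-law
bounds around this point. To our knowledge, no result of either kind was
available. The closest rigorous work we know of deals with Catalan percolation
\cite{AHK}, where triangulations take the place of matchings, and gives strict
bounds on the critical value. As in that model, the difficulty comes from
dependencies that do not decay with distance: a short arc may be used under
long arcs of any length.

We first fix the notation needed for the statements. Under $P_p$, each pair of
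distinct integers is {\em open} with probability $p$, independently. Intervals
are intervals of integers. A {\em planar matching} of an ordered set of sites
is a family of disjoint open pairs, called arcs, with no two arcs $\{a,c\}$,
$\{b,d\}$ such that $a<b<c<d$. It is {\em perfect} if it covers the set. A
finite set is {\em foldable} if it has a perfect planar matching. Let
$$u_n(p)=P_p((0,n]\mbox{ is foldable}),$$
and let $D_n$ be the least number of unmatched sites in a planar matching of
$(0,n]$. The critical density is defined by the following elementary statement.

\begin{prp}\label{P1}
The limit $x(p)=\lim E_p[D_n]/n$ exists, and there is $p_c\in[1/4,1/2]$ such
that $x(p)>0$ if and only if $p<p_c$.
\end{prp}

The central object in our study is the {\em first folding time}
$$T=\inf\{n\geq1:(0,n]\mbox{ is foldable}\}.$$
We write $\theta(p)=P_p(T=\infty)$. Throughout, $c$ and $C$ are positive absolute
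constants whose values may change from line to line.

\begin{thm}\label{T1}
There exists $\beta>0$ such that for every $n\geq1$,
$$P_{p_c}(T>n)\leq Cn^{-\beta}\quad\mbox{ and }\quad
E_{p_c}[T\wedge n]\geq c\sqrt n.$$
The probability that $\N=\{1,2,\ldots\}$ has a perfect planar matching is $1$
if $p\geq p_c$ and $0$ if $p<p_c$.
\end{thm}

\begin{thm}\label{T2}
There exists $\kappa<\infty$ such that for every $p\neq p_c$ and every even $n$,
\begin{equation}\label{window}
\left|u_n(p)-\ind_{\{p>p_c\}}\right|\leq C\exp(-c|p-p_c|^{\kappa}n).
\end{equation}
Moreover, if $p=p_c-\eps<p_c$, then
\begin{equation}\label{order}
c\,\eps^{\kappa}\leq x(p)\leq4\eps\quad\mbox{ and }\quad
\eps/2\leq\theta(p)\leq C\eps^{\beta}.
\end{equation}
\end{thm}

Thus $u_n$ passes from nearly $0$ to nearly $1$ in a window of width
$O(n^{-1/\kappa})$, and $x$ has no essential singularity of the type
$\exp(-\eps^{-a})$. The exponents we obtain are very far from optimal. The
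simulations of \cite{LVTN} suggest a window of width $n^{-1/2}$. We do not prove
this, but we show in Proposition \ref{P3} that (\ref{window}) cannot hold with
$\kappa<2$.

The bound on the tail of $T$ is the heart of the matter. If this tail decayed very
slowly, then long foldable intervals would be rare, and an almost perfect matching
would have to contain long ladders of nested arcs. Cutting a ladder along a rung
leaves two independent copies of the model, each of which is folded around
the cut at most scales. We will see that such points are too rare
for this to happen. Bounding a crossing by two disjoint arms in this way is an
idea of van den Berg and Kesten \cite{BK} in planar percolation. The
estimates are then carried away from $p_c$ by a differential inequality, in the
spirit of Aizenman and Barsky \cite{AB}.

Sect.\ \ref{prelim} collects the basic properties of the model and the
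inequalities we use. Theorem \ref{T1} is proved in Sect.\ \ref{study}, and
Theorem \ref{T2} in Sect.\ \ref{near}. The result on the glass transition is
stated and proved in Sect.\ \ref{pinch}.

\section{Preliminaries}\label{prelim}

\subsection{Foldable sets}

The law of the configuration on a set of sites depends only on its cardinality,
whatever the order in which the sites are listed. Configurations on sets with at
most one common site are independent. We will also use the following facts,
often without mention.
\begin{itemize}
\item Foldability is preserved by reversing the order, and by cyclic shifts.
\item If $B$ consists of consecutive elements of $A$, and if $B$ and
$A\setminus B$ are foldable, then $A$ is foldable.
\item In a perfect planar matching, the endpoints of an arc and the sites between
them form a foldable set.
\end{itemize}

We drop $p$ from the notation when it is fixed, and we put $q(n)=P(T>n)$.
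Restarting the definition of $T$ to the right of $T$, and so on, produces
independent copies $T_1,T_2,\ldots$ of $T$, stopped at the first infinite one.
Let $\RR$ be the set of their finite partial sums, including $0$. Then $(0,a]$ is
foldable for every $a\in\RR$.

A site is {\em $r$-hard} if it is not an endpoint of any foldable interval with at
most $r$ sites. This has probability $q(r)^2$. By the third fact above, such a
site belongs to no foldable interval with at most $r$ sites.

\subsection{Some inequalities on product spaces}

Let $g$ be a function of finitely many pairs. Write $\nabla_eg$ for its value when
the pair $e$ is made open minus its value when $e$ is made closed. Russo's formula
and the Efron--Stein inequality (see \cite{BLM}) read
$$\frac{d}{dp}E_p[g]=\sum_eE_p[\nabla_eg],\qquad
\Var g\leq p(1-p)\sum_eE_p[(\nabla_eg)^2].$$
McDiarmid's inequality \cite{BLM} states that if $g$ is a function of $n$
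independent variables, each of which can change $g$ by at most $b$, then
$P(g\leq E[g]-t)\leq\exp(-2t^2/(nb^2))$. Finally, the BK inequality \cite{BK}
states that the probability that several increasing events are realized by
disjoint sets of open pairs is at most the product of their probabilities.

\subsection{The density of unmatched sites}

\noindent{\bf Proof of Proposition \ref{P1}. }
The sequence $E[D_n]$ is subadditive, so $x(p)=\inf E[D_n]/n$ exists, and it is
non-increasing in $p$. Put $p_c=\inf\{p:x(p)=0\}$.

Scan $(0,n]$ from the left. If a foldable subinterval starts at the current
site, match it and jump over it; otherwise leave the site unmatched. This gives
$E[D_n]\leq q(1)+\cdots+q(n)$, hence
\begin{equation}\label{xtheta}
x(p)\leq\theta(p).
\end{equation}
Next, match each new site to the last unmatched one whenever this pair is open.
For $p=1/2$ the number of unmatched sites is a simple random walk until it hits
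$0$. So $\theta(1/2)=0$ and $p_c\leq1/2$. On the other hand, the expected number
of planar matchings of $(0,n]$ with $j$ unmatched sites is at most
$\binom nj(2\sqrt p)^{n-j}$. It follows that $x(p)>0$ for $p<1/4$.

Finally, if $p<p'$, closing each open pair with probability $1-p/p'$ shows
that $x(p)\leq x(p')+1-p/p'$. Letting $p'\downarrow p_c$, we get
\begin{equation}\label{xupper}
x(p)\leq4(p_c-p),\qquad p\leq p_c,
\end{equation}
and in particular $x(p_c)=0$. \cq

\section{Study of $T$}\label{study}

Most of this section is devoted to the following finite-size criterion.

\begin{prp}\label{P2}
There exist $\beta>0$ and $n_0$ such that, for every $p$ and every $n\geq n_0$, the
inequality $P_p(T>n)\geq n^{-\beta}$ implies $x(p)\geq1/n$.
\end{prp}

We first reduce the problem to an event involving two intervals. We then show
that hard sites are plentiful at the scales where $q$ is almost constant, and deduce
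that few points are surrounded by foldable intervals at most scales. These
facts are combined in Sect.\ \ref{ladders}. The lower bound in Theorem \ref{T1}
comes from a separate martingale argument, given last.

\subsection{Pairs of intervals}

For $m\geq1$ let $B=(0,14m]$ and $B'=(14m,28m]$. Let $\lambda_m$ be the probability
that there exist intervals $I\subset B$ and $J\subset B'$, possibly empty, such that
$|I|+|J|\geq m$ and $I\cup J$ is foldable.

\begin{lmm}\label{pairs}
If $\lambda_m\leq2^{-13}$, then $x(p)\geq1/(112m)$.
\end{lmm}

\pf Let $N=8k$ and $n=14mN$, and cut $(0,n]$ into consecutive segments
$B_1,\ldots,B_N$ of $14m$ sites. Consider a planar matching of $(0,n]$ with at
most $k$ unmatched sites.

Suppose that $B_i$ and $B_j$, $i<j$, are joined by at least one arc. The arcs joining
them are nested. Call {\em arms} the smallest subintervals of $B_i$ and of $B_j$
containing their endpoints, and call the union of these two arms a {\em piece}.
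This piece is the region between two nested arcs, so no arc leaves it.
Distinct pieces are disjoint: otherwise one of them would contain an extremity of an
arm of the other, and this site is matched to a third segment. The pairs
$(i,j)$ in question form an outerplanar graph, so there are at most $2N$ of them.

Removing the arms from the segments leaves at most $5N$ intervals, which we also
call pieces. No arc leaves these either. Indeed, such an arc would stay in its
segment and could not end in an arm, so it would pass over an arm and cross an arc
that leaves the segment.

We have thus split $(0,n]$ into at most $7N$ pieces. Those with fewer than $m$
sites cover at most $n/2$ sites, and every piece has at most $28m$ sites. Hence at
least $2k$ pieces have $m$ sites or more, and at least $k$ of these are perfectly
matched. Select $k$ such pieces and one arc in each, joining the two arms if
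there are two. Record the non-crossing pattern of these $k$ arcs and the
indices of the segments containing their $2k$ endpoints. There are at most
$4^k2^{N+2k}=2^{12k}$ possible records. Each record prescribes $k$ increasing events of
probability at most $\lambda_m$, which are realized by disjoint sets of open pairs.
By the BK inequality,
$$P(D_n\leq k)\leq(2^{12}\lambda_m)^k\leq2^{-k}.$$
Since $n=112mk$, the result follows by letting $k\to\infty$. \cq

\subsection{Hard sites}

We fix once and for all
$$\Lambda=3\cdot8^{20},\qquad R=\Lambda^{10},\qquad\zeta=R^{-22}.$$
A {\em $k$-block} is an interval $[iR^k,(i+1)R^k)$ with $i\in\Z$. Put
$$h(d)=\frac1d\sum_{j=0}^{d-1}q(j)^2.$$
This function is positive and non-increasing, and $q(d)^2\leq h(d)\leq1$. We say that the
level $k\geq0$ is {\em flat} if $h(R^{k+3})\geq(1-\zeta)h(R^k)$.

\begin{lmm}\label{hard}
If $k$ is flat, then with probability at least $1-64\zeta$, a given $k$-block
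contains more than $R^kh(R^k)/4$ sites that are $R^{k+2}$-hard.
\end{lmm}

\pf Write $d=R^k$ and $g=q(R^{k+2})^2\leq h(d)$. We have
$$(1-\zeta)h(d)\leq h(R^{k+3})\leq\frac{h(d)}R+\Big(1-\frac1R\Big)g
\leq\frac{h(d)+g}2,$$
so that $g\geq(1-2\zeta)h(d)\geq h(d)/2$. The number $H$ of $R^{k+2}$-hard sites in
the block has mean $dg$. Let $y\leq y'$ be two sites of the block and
$j=\lfloor(y'-y)/2\rfloor$. The probability that both are $R^{k+2}$-hard is at most
$g\,q(j)^2$. To see this, keep the conditions to the left of $y$ and to the right of
$y'$, and keep the other two only for intervals of at most $j$ sites. These four
conditions involve disjoint sets of pairs. For a given site, each value of $j$ arises
from at most four sites, so
$$\Var H\leq4dg\sum_{j<d}(q(j)^2-g)=4d^2g\,(h(d)-g)\leq16\zeta(dg)^2.$$
Chebyshev's inequality gives $P(H\leq dg/2)\leq64\zeta$. \cq

\subsection{Tips}

Fix $K\geq2$. We will use twice the following remark.

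\begin{lmm}\label{digits}
Let $\gamma\leq1$ and let $U_0,\ldots,U_{K-1}$ be subsets of $[0,R^K)$. Suppose that
within each $(k+1)$-block, $U_k$ meets at most $\gamma R$ of the $k$-blocks. Then at
most $2^K\gamma^jR^K$ integers belong to $j$ or more of these sets.
\end{lmm}

\pf Choose the set of indices $k$ for which the integer belongs to $U_k$, and then its
digits in base $R$, starting from the most significant one. \cq

Say that $t\in\Z$, viewed as the junction between $t$ and $t+1$, is {\em active at
level $k$} if there is a foldable interval $(a,b]$ with
$$a\leq t\leq b,\qquad2R^k\leq b-a\leq\Lambda R^k.$$
Call $t$ a {\em tip} if it is active at $19K/20$ or more of the levels
$0,\ldots,K-1$. The probability $\pi_K$ of this event does not depend on $t$.

\begin{lmm}\label{tips}
If at most $K/20$ of the levels $0,\ldots,K-1$ are not flat, then
$\pi_K\leq2R^{-7K/10}$.
\end{lmm}

\pf Call a $k$-block {\em weak} if it contains no $\Lambda R^k$-hard site. When $k$ is
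flat, this has probability at most $64\zeta$ by Lemma \ref{hard}. If $t$ is
active at level $k$, the interval $(a,b]$ contains a $k$-block, which is then weak and
lies within distance $\Lambda R^k$ of $t$.

Let $A_k(t)$ be the event that there is a weak $k$-block whose distance to $t$
belongs to $[4\Lambda R^k,2R^{k+1}]$. This event involves only sites whose distance
to $t$ belongs to $[3\Lambda R^k,3R^{k+1}]$. So for fixed $t$ the events $A_k(t)$ are
independent. If $k$ is flat then $P(A_k(t))\leq5R\cdot64\zeta$. The probability
that $A_k(t)$ occurs at $K/20$ or more of the flat levels is therefore at most
\begin{equation}\label{annuli}
2^K(320R\zeta)^{K/20}\leq R^{-K}.
\end{equation}

Let $U_k$ be the set of those $t\in[0,R^K)$ that are active at level $k$ and for which
$A_k(t)$ fails. Suppose that $t,t'\in U_k$ lie in the same $(k+1)$-block. The weak block
near $t'$ is at distance at most $2R^{k+1}$ from $t$, hence at distance less than
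$4\Lambda R^k$. Thus $|t-t'|<5\Lambda R^k$, and Lemma \ref{digits} applies with
$\gamma=6\Lambda/R$. In every configuration, the number of integers that belong to
at least $17K/20$ of the sets $U_k$ is then at most
$$(12\Lambda R^{3/20})^K=(12R^{1/4})^K\leq R^{3K/10}.$$
A tip in $[0,R^K)$ either is one of these integers or satisfies the event estimated
in (\ref{annuli}). Taking expectations gives $R^K\pi_K\leq R^{3K/10}+1$. \cq

\subsection{Ladders}\label{ladders}

\noindent{\bf Proof of Proposition \ref{P2}. }
Put $\beta=\zeta/(500\log R)$. Suppose that $n$ is large and $q(n)\geq n^{-\beta}$, and
let $K_0=\lfloor\log_Rn\rfloor-3$. We have $h(d)\geq n^{-2\beta}$ for $d\leq n$, so
$$\prod_{k=0}^{K_0}\frac{h(R^{k+3})}{h(R^k)}\geq n^{-6\beta}.$$
Every factor is at most $1$, and a level that is not flat contributes at most
$e^{-\zeta}$. The number of such levels $k\leq K_0$ is thus at most
$6\beta\zeta^{-1}\log n\leq K_0/40$. We may therefore choose $K\in[K_0/2,K_0]$ such
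that $K-2$ is flat, and Lemma \ref{tips} applies to this $K$. Let $m=R^{K-1}$. As
$112m\leq n$, it suffices by Lemma \ref{pairs} to prove that $\lambda_m\leq2^{-13}$.

By Lemma \ref{hard}, outside an event of probability
$28R\cdot64\zeta\leq2^{-14}$, the number of $R^K$-hard sites in every $(K-2)$-block
contained in $B\cup B'$ is at least
$$R^{K-2}n^{-2\beta}/4\geq2^{-K}R^K.$$
Assume that this holds, and that $I,J$ are as in the definition of $\lambda_m$. Fix a
perfect planar matching of $I\cup J$, and call {\em rungs} its arcs $(y,z)$ with
$y\in I$ and $z\in J$. An $R^K$-hard site of $I$ or $J$ cannot be matched inside its own
interval, so it is an endpoint of a rung. One of $I,J$ has at least $m/2$ sites and
thus contains a $(K-2)$-block. Hence there are at least $2^{-K}R^K$ rungs. They are
nested, so their lengths $z-y$ are distinct. Let $S\subset[0,R^K)$ be the set of these
lengths.

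For each sign, let $U_k^{\pm}$ be the set of those $s\in S$ for which no $s'\in S$
satisfies
$$2R^k\leq\pm(s'-s)\leq\Lambda R^k.$$
Two elements of $U_k^{\pm}$ are at distance less than $2R^k$ or more than
$\Lambda R^k$. So $U_k^{\pm}$ meets at most $3$ out of any $\Lambda$ consecutive
$k$-blocks. By Lemma \ref{digits}, at most
$2^K(3/\Lambda)^{K/20}R^K=4^{-K}R^K$ elements of $S$ belong to $K/20$ or more of the
sets $U_k^+$, and likewise for the sets $U_k^-$. Discarding the corresponding rungs
leaves at least $2^{-K-1}R^K$ rungs, which we call {\em regular}.

With any $(y,z)\in B\times B'$ we associate two ordered sets, each with a marked
junction:
\begin{itemize}
\item the {\em outer chain}, $(-\infty,y)$ followed by $(z,\infty)$;
\item the {\em inner chain}, $(14m,z)$ followed by $(y,14m]$.
\end{itemize}
They are disjoint. The first carries a copy of the model on $\Z$, and the second a copy
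of the model on an interval. So the probability that both junctions are tips in their
respective chains is at most $\pi_K^2$.

This event occurs for every regular rung $(y,z)$. Indeed, if $(y',z')$ is a longer
rung, then $[y',y)\cup(z,z']$ is a foldable interval of the outer chain that contains
the junction. If $(y',z')$ is a shorter rung, then $(y,y']\cup[z',z)$ is foldable, and
after a cyclic shift it is an interval of the inner chain that contains the junction.
In both cases the number of sites is the difference between the lengths of the two
rungs.

By Markov's inequality and Lemma \ref{tips}, we conclude that
$$\lambda_m\leq2^{-14}+\frac{(14m)^2\pi_K^2}{2^{-K-1}R^K}
\leq2^{-14}+8\cdot2^KR^{-2K/5}\leq2^{-13}.$$
\cq

\subsection{A martingale with small increments}

For $s\in(0,1)$ put $f=s^T$, with $s^{\infty}=0$, and
$$\delta=\delta(p,s)=1-E_p[f]=(1-s)\sum_{a\geq0}s^aq(a).$$
Each $q(a)$ is a polynomial in $p$ whose derivative is bounded by $a^2$. So $\delta$ is
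continuously differentiable in $p$, and $-\partial_p\delta=\sum_eE[\nabla_ef]$. Note also
that
\begin{equation}\label{deltan}
\delta(p,1-1/n)\leq E_p[T\wedge n]/n.
\end{equation}

\begin{lmm}\label{mart}
For $p\in(0,1)$,
$$\Var f\leq-\delta\,\partial_p\delta\quad\mbox{ and }\quad
\Var f\leq\frac{\delta^3}{p^2(1-s)}.$$
\end{lmm}

\pf Let $\FF_a$ be generated by the pairs in $(0,a]$, and let $M_a=E[f|\FF_a]$, so that
$\Var f=\sum_{a\geq1}E[(M_{a+1}-M_a)^2]$. Fix $a$, and call {\em new} the pairs
$\{i,a+1\}$ with $1\leq i\leq a$. Let $f^-$ and $f^+$ be the values of $f$ when the new pairs are
all closed, respectively all open, and let $M^{\pm}=E[f^{\pm}|\FF_a]$. Both $M_a$ and
$M_{a+1}$ lie in $[M^-,M^+]$. We claim that
\begin{equation}\label{incr}
M^+-M^-\leq\frac{\delta}{p}\,s^a\,\ind_{\{T>a\}}.
\end{equation}
This is clear when $T\leq a$, so assume $T>a$.

Let $\tau$ be the first $b>a$ such that $(a,b]$ is foldable. Then $\tau-a$ is independent
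of $\FF_a$ and has the law of $T$. If $\tau<\infty$, let $T'>a$ be the first folding
time of the chain $(0,a]\cup(\tau,\infty)$. Given $\FF_a$ and $\tau$, it has the same
law as $T$ given $\FF_a$. Moreover $(0,T'+\tau-a]$ can be folded without any new pair.
Therefore $M^-\geq(1-\delta)M_a$.

Next, a matching contains at most one new pair. Given all the other pairs, there is thus
a new pair whose opening suffices to make $f=f^+$. It follows that
$M_a\geq(1-p)M^-+pM^+$. Together these bounds give $p(M^+-M^-)\leq\delta M_a$, and
(\ref{incr}) follows because $M_a\leq s^a$ when $T>a$.

Squaring (\ref{incr}) and summing over $a$ yields the second inequality of the lemma. For
the first, apply the Efron--Stein inequality to $M_{a+1}$ as a function of the new pairs.
Since $0\leq\nabla_eM_{a+1}\leq\delta/p$, we obtain
$$E[(M_{a+1}-M_a)^2]\leq\delta\sum_{e\ {\rm new}}E[\nabla_eM_{a+1}]
=\delta\sum_{e\ {\rm new}}E[\nabla_ef],$$
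and it remains to sum over $a$. \cq

\noindent{\bf Proof of Theorem \ref{T1}. }
As $x(p_c)=0$, Proposition \ref{P2} gives $P_{p_c}(T>n)<n^{-\beta}$ for $n\geq n_0$.
Consequently, for $p\geq p_c$ the set $\RR$ is a.s.\ infinite, and it provides a perfect
planar matching of $\N$. For $p<p_c$ we have $\theta(p)>0$ by (\ref{xtheta}). By the
ergodic theorem, the sites that are $r$-hard for every $r$ then have density
$\theta(p)^2>0$. No perfect planar matching of $\N$ can cover such a site.

We turn to the lower bound. Let $p\geq1/5$, and set
$$\chi(s)=\frac{\delta(p,s)}{1-s}\geq1,\qquad w(s)=(1-s)\chi(s)^2\geq\delta(p,s).$$
We have $\delta(p,s^2)=2\delta-\delta^2-\Var f$ and $1-s^2\leq2(1-s)$. The second
inequality of Lemma \ref{mart} therefore gives
\begin{equation}\label{chi}
\chi(s^2)\geq\chi(s)(1-13w(s)).
\end{equation}
Take $s_0\geq1/2$ and $s_{k+1}=\sqrt{s_k}$. Then $1-s_{k+1}\leq\frac35(1-s_k)$. Also
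$\chi(s_{k+1})\leq2\chi(s_k)$, because $\delta$ decreases with $s$. Hence
$w(s_{k+1})\leq3w(s_k)$. If $w(s_k)<10^{-3}$, we deduce from (\ref{chi}) that
$$\chi(s_{k+1})\leq\frac{\chi(s_k)}{1-39w(s_k)},\qquad w(s_{k+1})\leq\frac23w(s_k).$$
So the condition $w(s_0)<10^{-3}$ implies that $E_p[T]=\lim\chi(s_k)$ is finite, and thus that
$x(p)=0$ by (\ref{xtheta}). This condition is open in $p$, so it cannot hold at $p_c$.
Taking $s_0=1-1/n$ with $n\geq2$ and using (\ref{deltan}), we get
$E_{p_c}[T\wedge n]\geq\sqrt{n/1000}$. \cq

\section{Near-critical asymptotics}\label{near}

We now prove Theorem \ref{T2}. We need two more lemmas, of which the first compares
chains of consecutive even lengths. For even $n\geq2$, let $V_n$ be the number of
$j\in(1,n]$ such that $(1,j)$ and $(j,n]$ are foldable. Then $u_n=1-E[(1-p)^{V_n}]$. Put
$v_n=E[(1-p)^{V_n}\ind_{\{V_n\geq1\}}]$.

\begin{lmm}\label{insert}
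For $p\geq1/5$ and even $n\geq2$, one has $u_{n+2}\geq u_n+pv_n-C/\sqrt n$.
\end{lmm}

\pf Let $F$ be the event that $(0,n+2]$ is foldable. Let $A_i$ be the event that
$\{i,i+1\}$ and $\{i+1,i+2\}$ are open, with indices modulo $n+2$, and let
$Z=\sum_i\ind_{A_i}$. By cyclic invariance,
$$(n+2)p^2\,(P(F|A_1)-u_{n+2})={\rm Cov}(\ind_F,Z)\leq\sqrt{\Var Z}\leq\sqrt{3(n+2)}.$$
On $A_1$, the event $F$ occurs as soon as $\{1\}\cup(3,n+2]$ or $\{3\}\cup(3,n+2]$ is
foldable. Conditioning on the pairs in $(3,n+2]$ gives
$$P(F|A_1)\geq1-E[(1-p)^{2V_n}]\geq u_n+pv_n.$$
\cq

\begin{lmm}\label{expo}
Let $0<\eps\leq1-p_c$. There is an integer $\rho\leq C\eps^{-C}$ such that
$E_p[e^{T/\rho}]\leq2$ for every $p\geq p_c+\eps/2$.
\end{lmm}

\pf By Lemma \ref{mart}, $E_p[(1-f)^2]\leq\delta^2-\delta\,\partial_p\delta$. Both
the left-hand side and $\delta$ are non-increasing in $p$. Integrating over $[p,p+\eta]$
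gives $\eta E_{p+\eta}[(1-f)^2]\leq2\delta(p,s)^2$. We take $s=1-1/n$, so that
$1-f\geq1/2$ on $\{T>n\}$, and obtain from (\ref{deltan}) that
$$P_{p+\eta}(T>n)\leq\frac8{\eta}\left(\frac{E_p[T\wedge n]}n\right)^2.$$
Suppose that $P_p(T>n)\leq An^{-b}$ for all $n\geq1$, with $A\geq1$ and $b\leq3/4$. Then
$E_p[T\wedge n]\leq5An^{1-b}$, so $P_{p+\eta}(T>n)\leq200\eta^{-1}A^2n^{-2b}$. Fix $j$ with
$\frac342^{-j}\leq\beta$. Starting from Theorem \ref{T1}, apply this $j+1$ times with
$\eta=\eps/(2j+2)$. For $p\geq p_c+\eps/2$ we get $q(n)\leq C\eps^{-C}n^{-3/2}$. There is
thus an integer $L\leq C\eps^{-C}$ with $q(L)\leq1/(16L)$.

Now explore the chain while keeping a stack of unmatched sites. Initially the position is
$b=1$ and the stack is $\{1\}$. If the pair formed by the top of the stack and $b+1$ is
open, match them and advance by one. Otherwise, look for the least $i\leq L$ such that
$(b,b+i]$ is foldable. If there is one, fold this interval and advance by $i$. If there is
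none, push the sites of $(b,b+L]$ on the stack and advance by $L$. When the stack first becomes
empty, $(0,b]$ is foldable.

Only pairs in $(0,b]$ have been examined when the position is $b$. So the increments of the
height of the stack are i.i.d. They equal $-1$ with probability $p\geq1/4$, equal $L$ with
probability at most $1/(16L)$, and vanish otherwise. Such an increment $X$ satisfies
$$E[e^{X/L}]\leq1-\frac1{8L}+\frac{e-1}{16L}\leq1-\frac1{60L}.$$
The stack survives $k$ steps with probability at most $e^{-k/(60L)}$, and each step advances
by at most $L$. The lemma follows with $\rho$ a large multiple of $L^2$. \cq

\noindent{\bf Proof of Theorem \ref{T2}. }
Suppose first that $p=p_c-\eps$. By Lemma \ref{mart},
$$\int_p^{p_c}\frac{{\rm Var}_{p'}(s^T)}{\delta(p',s)}\,dp'\leq\delta(p,s).$$
For $p'<p_c$ we have $\theta(p')>0$, so the integrand tends to $1-\theta(p')$ as
$s\uparrow1$. Fatou's lemma gives $\eps(1-\theta(p))\leq\theta(p)$, whence
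$\theta(p)\geq\eps/2$. Proposition \ref{P2} with
$n=\max(n_0,\lceil\theta(p)^{-1/\beta}\rceil)$ gives $x(p)\geq c\,\theta(p)^{1/\beta}$.
Together with (\ref{xupper}), this proves (\ref{order}).

Changing the pairs that join a given site to the earlier ones changes $D_n$ by at most $2$.
Since $E[D_n]\geq nx(p)$, McDiarmid's inequality yields $u_n(p)\leq\exp(-nx(p)^2/2)$. This
is (\ref{window}) for $p<p_c$.

Suppose now that $p=p_c+\eps$. We work with an arbitrary parameter in
$[p_c+\eps/2,p]$, and we take $\rho$ from Lemma \ref{expo}, larger than a suitable absolute
constant. Let $r=\rho^2$. For $k\geq r$, considering the last point of $\RR$ before $k$ gives
$$P(\RR\cap(k-r,k]=\emptyset)\leq\sum_{i\geq r}q(i)\leq1/2.$$
Hence $u_{k'}\geq1/(2r)$ for some even $k'\in(k-r,k]$. Applying Lemma \ref{insert} at most
$r$ times, we find an integer $d$ with $r^4\leq d\leq Cr^4$ such that
\begin{equation}\label{ulow}
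u_k\geq1/(4r)\qquad\mbox{for every even }k\geq d.
\end{equation}

Let $n\geq12d$ be even, and let $\RR'$ be constructed like $\RR$, but leftwards from $n$. For
$0\leq j<\lfloor n/(3d)\rfloor$, let $a_j$ be the first point of $\RR$ in $[3jd,\infty)$, and let
$b_j$ be the last point of $\RR'$ in $(-\infty,(3j+3)d]$. Call $j$ {\em good} if
$a_j\leq(3j+1)d$ and $b_j\geq(3j+2)d$, and let $\Gamma$ be the number of good indices.

The first condition fails for at most $d^{-1}\sum_{i\leq n}T_i\ind_{\{T_i>d\}}$ indices, and
$$P\Big(\sum_{i\leq n}T_i\ind_{\{T_i>d\}}\geq\frac n{20}\Big)
\leq e^{-n/(40\rho)}\big(1+2e^{-d/(2\rho)}\big)^n\leq e^{-n/(80\rho)}.$$
The same holds for the second condition. As there are at least $n/(4d)$ indices, we have
$\Gamma\geq n/(10d)$ outside an event of probability $\alpha=2e^{-n/(80\rho)}$.

Let $F$ be the event that $(0,n]$ is foldable. Fix $j$, and values $a,b$ of $a_j,b_j$ that make
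$j$ good. The event $\{a_j=a,b_j=b\}$ depends only on the pairs in $(0,a]$ and in $(b,n]$.
Condition on all pairs not contained in $(a,b]$, and suppose that this event holds. Then
$(0,a]$ and $(b,n]$ are foldable, and $b-a\geq d$ is even. So the conditional probability of $F$
is at least $1/(4r)$ by (\ref{ulow}). By the Efron--Stein inequality, the conditional expectation
of $\sum_{e\subset(a,b]}\nabla_e\ind_F$ is at least $1/(4r)$ times the conditional probability of
$F^c$. We sum over $a$, $b$ and $j$. The intervals $(3jd,(3j+3)d]$ being disjoint, Russo's formula
gives
$$u_n'\geq\frac1{4r}E[\Gamma\ind_{F^c}]\geq\frac n{40rd}(1-u_n-\alpha).$$
Integrating over $[p_c+\eps/2,p]$, we get
$$1-u_n(p)\leq2e^{-n/(80\rho)}+e^{-\eps n/(80rd)}.$$
Since $\rho$, $r$ and $d$ are at most $C\eps^{-C}$, this is (\ref{window}) for a suitable $\kappa$.
For $n<12d$ the bound (\ref{window}) is then trivial, provided $C$ is large enough. \cq

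We end the section with a bound in the other direction. It is of the type introduced for
disordered systems by Chayes, Chayes, Fisher and Spencer \cite{CCFS}. For a sequence $(a_n)$, write
$\langle a_n\rangle_N$ for its average over the even $n\in(N,2N]$.

\begin{prp}\label{P3}
For $N\geq2$ and $p\in[1/5,3/4]$, one has $\langle u_n'(p)\rangle_N\leq C\sqrt N\log N$. In
particular, (\ref{window}) cannot hold with $\kappa<2$.
\end{prp}

\pf By Russo's formula and cyclic invariance, $u_n'=\frac n2E[V_n(1-p)^{V_n-1}]$. Splitting
according to whether $V_n\leq10\log n$, we obtain $u_n'\leq Cnv_n\log n+C$. Summing the inequality
of Lemma \ref{insert} over $n$ gives $\langle v_n\rangle_N\leq C/\sqrt N$, hence the first assertion.
Under (\ref{window}), $\langle u_n\rangle_N$ increases by at least $1/2$ on an interval of length
$CN^{-1/\kappa}$ around $p_c$, and the second assertion follows. \cq

\section{Some results on the pinching energy}\label{pinch}

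Give to a planar matching $\mu$ of $(0,n]$ an energy $D(\mu)$ equal to its number of unmatched
sites. The mean free energy at temperature $\vartheta>0$ is
$$\Phi_n=-\vartheta\,E\Big[\log\sum_{\mu}e^{-D(\mu)/\vartheta}\Big],$$
and we set $\Phi_n=E[D_n]$ at $\vartheta=0$. The {\em pinching energy}
$\Delta_n=2\Phi_n-\Phi_{2n}\geq0$ is the cost of forbidding the arcs between the two halves of the
chain. In \cite{BH,LVTN}, the molten phase is recognized by the law
$\Delta_n\sim\frac32\vartheta\log n$, and the glassy phase by its failure. At zero temperature, the
criterion used in \cite{LVTN} for the absence of a glassy phase is that $\Delta_n$ tends to $0$. The
next theorem shows that, with this criterion, the transition is at $p_c$.

\begin{thm}\label{T3}
If $p>p_c$ and $\vartheta=0$, then $\Delta_n\to0$ exponentially fast along even $n$. If $0<p<p_c$ and
$\vartheta\geq0$, then
$$\liminf_{N\to\infty}\frac{\langle\Delta_n\rangle_N}{\log N}
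\geq\frac{2(x(p)-\vartheta\log3)}{\log(1/p)}.$$
In particular, for $1/5\leq p<p_c$ the molten law fails whenever $\vartheta\leq c(p_c-p)^{\kappa}$.
\end{thm}

The idea of gaining energy from a rare helix of logarithmic length is due to Bundschuh and Hwa
\cite{BH}. We slide the helix along the chain so that the two remaining parts keep a fixed size.

\medskip
\pf The first assertion follows from Theorem \ref{T2}, because
$\Delta_n\leq2E[D_n]\leq2n(1-u_n)$.

Let $0<p<p_c$. The sequence $\Phi_n$ is subadditive, and there are at most $3^n$ planar matchings. So
$\Phi_n/n$ converges to some $\phi\geq x(p)-\vartheta\log3$. Fix $\gamma\in(0,1)$, and let $\ell$ be the
largest even integer such that $p^{\ell}\geq N^{-\gamma}$. Let $n\in(N,2N]$ and $k=n-\ell$. For
$0\leq t\leq k$, the {\em helix at $t$} is the family of pairs
$$\{t+i,\ t+k+2\ell+1-i\},\qquad1\leq i\leq\ell.$$
It leaves $k$ sites of $(0,2n]$ inside and $k$ sites outside. Different helices have no pair in common,
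so one of them is entirely open with probability at least $1-\exp(-kN^{-\gamma})$.

The pairs of a helix have lengths in $[k+1,k+2\ell-1]$. No pair of inside sites of any helix has such a
length, and neither has any pair of outside sites. We may thus select the first open helix without
affecting the law of the configuration inside it or outside it. If no helix is open, we take $t=0$ and
leave its $2\ell$ sites unmatched. Restricting the sum defining $\Phi_{2n}$ accordingly gives
$$\Phi_{2n}\leq2\Phi_{n-\ell}+2\ell\exp(-kN^{-\gamma}).$$
Hence $\Delta_n\geq2(\Phi_n-\Phi_{n-\ell})-o(1)$, uniformly in $n\in(N,2N]$. By telescoping,
$\langle\Phi_n-\Phi_{n-\ell}\rangle_N=\ell(\phi+o(1))$. Since $\ell\sim\gamma\log N/\log(1/p)$, letting
$\gamma\uparrow1$ proves the lower bound. The last assertion follows from (\ref{order}). \cq

\noindent{\bf Remark. }
The phase diagram proposed in \cite{LVTN} also predicts that for $p>p_c$ the molten law holds at every
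positive temperature. Theorem \ref{T3} does not decide this. Nor do we know whether $u_n(p_c)$ stays away
from $0$ and $1$ along even $n$.

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and D.J. Barsky, Sharpness of the phase transition in percolation models.
{\em Comm. Math. Phys.} {\bf 108} (1987), 489--526.

\bibitem{AHK} E. Archer, I. Hartarsky, B. Kolesnik, S. Olesker-Taylor, B. Schapira and D. Valesin,
Catalan percolation. arXiv:2404.19583.

\bibitem{BK} J. van den Berg and H. Kesten, Inequalities with applications to percolation and
reliability. {\em J. Appl. Probab.} {\bf 22} (1985), 556--569.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, {\em Concentration Inequalities}. Oxford
University Press, 2013.

\bibitem{BH} R. Bundschuh and T. Hwa, Statistical mechanics of secondary structures formed by random
RNA sequences. {\em Phys. Rev. E} {\bf 65} (2002), 031903.

\bibitem{CCFS} J.T. Chayes, L. Chayes, D.S. Fisher and T. Spencer, Finite-size scaling and correlation
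lengths for disordered systems. {\em Phys. Rev. Lett.} {\bf 57} (1986), 2999--3002.

\bibitem{LVNT} A.Y. Lokhov, O.V. Valba, S.K. Nechaev and M.V. Tamm, Topological transition in
disordered planar matching: combinatorial arcs expansion. arXiv:1406.5537.

\bibitem{LVTN} A.Y. Lokhov, O.V. Valba, M.V. Tamm and S.K. Nechaev, Phase transition in random planar
diagrams and RNA-type matching. {\em Phys. Rev. E} {\bf 88} (2013), 052117.

\bibitem{VTN} O.V. Valba, M.V. Tamm and S.K. Nechaev, New alphabet-dependent morphological transition
in random RNA alignment. {\em Phys. Rev. Lett.} {\bf 109} (2012), 018102.

\bibitem{Vl} A.A. Vladimirov, Non-crossing matchings. {\em Problems Inform. Transmission} {\bf 49}
(2013), 54--57.

\end{thebibliography}
\end{document}
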